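\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\phantomsubsection#1{\vspace{2mm}\noindent{\bf\em #1.}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\one{{\mathbf 1}}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\rL{{\mathrm L}}
\def\rR{{\mathrm R}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ch{\operatorname{ch}}

\begin{document}

\title[Modular walled Brauer algebras]{Walled Brauer algebras and Khovanov's arc algebra in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 16G30, 16S37, 20C08.}

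\begin{abstract}
Over an arbitrary field, we show that every quasi-hereditary block of the walled Brauer algebra $B_{r,s}(\delta)$ is Morita equivalent to an explicit idempotent truncation of a tensor power of Khovanov's arc algebra. The same holds for the quantized algebra, including at roots of unity. Outside characteristic two, we prove that a block of $B_{r,s}(\delta)$ is Koszul if and only if it is quasi-hereditary, with the single exception of $B_{1,1}(0)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and modular weight dictionary}

Fix a field $\Bbbk$ and a scalar $\delta\in\Bbbk$. We write $p$ for the characteristic of $\Bbbk$. In characteristic zero we put $p:=\infty$, so that every partition is a $p$-core. The walled Brauer algebra $B_{r,s}(\delta)$ of Turaev \cite{Tu} and Koike \cite{Ko} is cellular \cite[Theorem 2.7]{CDDM}. Its cell modules $C_{r,s}(\la)$ are labelled by the set $\La_{r,s}$ of bipartitions $\la=(\la^\rL,\la^\rR)$ such that $|\la^\rL|=r-h$ and $|\la^\rR|=s-h$ for some $h\geq0$.

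For $\Bbbk=\mathbb C$ and $\delta\in\Z$, the decomposition numbers were found by Cox and De Visscher \cite{CD}. Brundan and Stroppel \cite[Theorem 1.1, Corollary 1.2]{BS3} then proved that $B_{r,s}(\delta)$ is Morita equivalent to a truncation of a generalised arc algebra, and that it is Koszul unless $\delta=0$ and $r=s>0$. In characteristic zero the equivalence can also be obtained from the uniqueness of tensor product categorifications \cite{LW}; see \cite{B} and the recent work of Hirota \cite{H}. In positive characteristic, gradings are constructed in \cite{B}. The earlier result closest to ours is that of Tange \cite{Ta}, who expressed the decomposition numbers by cap diagrams when all hook lengths involved are less than $p$. That result concerns multiplicities and does not determine the algebras.

Since $B_{r,0}(\delta)$ is the group algebra of a symmetric group, one cannot expect arc diagrams to describe every block. Our aim is to describe all the blocks to which the symmetric groups contribute only characters of defect zero. The new feature in characteristic $p$ is that $\delta$ has many lifts to $\Z$, and each lift contributes its own arc algebra.

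Let $\D:=\{d\in\Z\mid d\cdot1_\Bbbk=\delta\}$. For a bipartition $\la$ and $d\in\D$, put
$$
I_\wedge(\la):=\{\la^\rL_n-n+1\mid n\geq1\},\qquad
I_\vee^d(\la):=\{n-d-\la^\rR_n\mid n\geq1\}.
$$
As in \cite{CD,BS3}, the {\em weight diagram} $\la^{(d)}$ labels an integer by $\wedge$ if it lies in the first set only, by $\vee$ if it lies in the second only, by $\times$ if it lies in both, and by $\circ$ otherwise. For each $\wedge$ in $\la^{(d)}$, count the $\vee$'s to its left. These numbers are the parts of a partition $\pi_d(\la)$, which is empty for almost all $d$. Our dictionary is the map
$$
\la\mapsto\pi(\la):=(\pi_d(\la))_{d\in\D}.
$$

On the other side, let $K$ be the arc algebra over $\Bbbk$ attached in \cite[\S4]{BS1} to the block of the weight diagram $\cdots\wedge\wedge\vee\vee\cdots$. The same counting rule identifies the weights in this block with partitions. By an {\em ideal} we mean a finite non-empty set $U$ of $\D$-tuples of partitions, each with finitely many boxes, that is closed under removing boxes. Set
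$$
K_U:=e_U\Big(\bigotimes\nolimits_d K\Big)e_U,\qquad e_U:=\sum_{\al\in U}e_\al .
$$
Here $d$ runs over the finitely many indices at which some member of $U$ is non-empty, and $e_\al$ is the tensor product of the usual primitive idempotents. The algebra $K_U$ is quasi-hereditary and Koszul. Its standard modules $V(\al)$ are the truncations of outer tensor products of standard $K$-modules.

We write $B_\Ga$ for the block of $B_{r,s}(\delta)$ whose cell modules are labelled by $\Ga\subseteq\La_{r,s}$. It is called {\em exceptional} if $\delta=0$, $r=s>0$ and $(\varnothing,\varnothing)\in\Ga$.

\begin{Theorem}\label{main}
Let $\Bbbk$ be any field. Suppose that every $\la\in\Ga$ is a pair of $p$-cores. Then $\pi$ maps $\Ga$ bijectively onto an ideal $U$, and the following hold.
\begin{itemize}
\item[(1)] If $B_\Ga$ is not exceptional, there is a Morita equivalence between $B_\Ga$ and $K_U$ taking $C_{r,s}(\la)$ to $V(\pi(\la))$ for each $\la\in\Ga$.
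\item[(2)] If $B_\Ga$ is exceptional, the same is true with $eK_Ue$ and $eV(\pi(\la))$ in place of $K_U$ and $V(\pi(\la))$, where $e:=1-e_\varnothing$.
\end{itemize}
Moreover, the blocks in {\rm(1)} are precisely the quasi-hereditary blocks of $B_{r,s}(\delta)$.
\end{Theorem}

No bound on $r$ or $s$ is imposed. When $p=\infty$ and $\delta\in\Z$ the set $\D$ has one element, and we recover \cite[Theorem 1.1]{BS3} block by block. More generally, we have the following.

\begin{Corollary}\label{maincor}
If $p>\max(r,s)$, then Theorem~\ref{main} describes every block of $B_{r,s}(\delta)$. In this case $B_{r,s}(\delta)$ is standard Koszul unless $\delta=0$ and $r=s>0$.
\end{Corollary}

Several tensor factors really are needed. For example, let $p=5$ and $\delta=2$. Then $B_{4,3}(2)$ has a block with the following five labels.
$$
\begin{array}{c|ccccc}
\la&((2),(1))&((3),(2))&((2,1),(1^2))&((3,1),(2,1))&((2^2),(1^3))\\\hline
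\pi_{-3}&\varnothing&(1)&\varnothing&(1)&\varnothing\\
\pi_{2}&\varnothing&\varnothing&(1)&(1)&(2)
\end{array}
$$

Our second theorem is a converse to the Koszulity statement. We call an algebra Koszul if its basic algebra admits some Koszul grading.

\begin{Theorem}\label{koszul}
Assume that $p\neq2$. A block of $B_{r,s}(\delta)$ is Koszul if and only if it is quasi-hereditary or $(r,s,\delta)=(1,1,0)$. Consequently, $B_{r,s}(\delta)$ is Koszul if and only if $p>\max(r,s)$ and we are not in the case $\delta=0$, $r=s\geq2$.
\end{Theorem}

For $\Bbbk=\mathbb C$, this settles the case left out of \cite[Corollary 1.2]{BS3}. The hypothesis $p\neq2$ is necessary, as $B_{2,0}(\delta)\cong\Bbbk[x]/(x^2)$ in characteristic two. We do not classify the Koszul blocks in that characteristic.

The proof of Theorem~\ref{main} uses neither Schur--Weyl duality nor Kac--Moody $2$-categories. We deform both algebras to orders in a split semisimple algebra. The main point is that the deformed arc algebra is determined by its decomposition numbers, a triangular basis, and the endomorphism rings of its indecomposable projectives; see Theorem~\ref{rigid}. We compute these data for the walled Brauer algebra in Theorem~\ref{proj}. The use of deformations to compare categories goes back to \cite{AJS}, and Stroppel \cite{St} used them to study endomorphism rings of projectives in parabolic category $\mathcal O$. Our induction adapts the translation arguments of \cite{CD,Ta}, together with the runner swaps of Scopes \cite{Sc} and the divided powers of Chuang and Rouquier \cite{CR}.

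The method gives more than is stated above. The Morita equivalence lifts to the deformation ring (Theorem~\ref{iso}). Tange's cap diagram rule extends to a larger class of bipartitions (Corollary~\ref{dec}). Finally, Theorem~\ref{main} holds for the quantized walled Brauer algebra (Theorem~\ref{quantum}). We have not proved a quantum version of Theorem~\ref{koszul}.

\section{Tame bipartitions}\label{s2}

This section contains the combinatorics. We only use that $p$ is $\infty$ or an integer $\geq2$. We assume that $\D\neq\varnothing$ and fix $d_0\in\D$. The {\em size} of $\la$ is $|\la|:=|\la^\rL|+|\la^\rR|$.

\phantomsubsection{Inversions}
Let $\la$ be a pair of $p$-cores, with $p<\infty$. Then $I_\wedge(\la)$ is closed under subtracting $p$, and $I^{d_0}_\vee(\la)$ is closed under adding $p$. So there is a unique function $v=v_\la=(a,b):\Z\to\Z^2$ such that
$$
v(i+p)=v(i)+(-1,1),\quad
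i\in I_\wedge(\la)\Leftrightarrow a(i)\geq1,\quad
i\in I^{d_0}_\vee(\la)\Leftrightarrow b(i)\geq1.
$$
The {\em colour} of $i$ is $a(i)+b(i)$; it depends only on $i$ modulo $p$. For $c\in\Z$ put $d_c:=d_0+(1-c)p$. Then $i\in I_\vee^{d_c}(\la)$ if and only if $b(i)\geq c$.

When $p=\infty$, let $a$ and $b$ be the indicator functions of the two sets, and put $d_1:=d_0$. In this case congruence modulo $p$ means equality, and all references to translation by $p$ are to be ignored.

Write $(a,b)\prec(a',b')$ if $a<a'$ and $b>b'$. An {\em inversion} of $\la$ is a pair $i<j$ with $v(i)\prec v(j)$. It is {\em short} if $v(j)-v(i)=(1,-1)$, and {\em normalised} if $a(i)=0$. Each inversion has a unique normalised translate by a multiple of $p$. We call $\la$ {\em tame} if it is a pair of $p$-cores and all of its inversions are short.

An inversion that is not short yields a hook of length greater than $p$ in $\la^\rL$ or $\la^\rR$. So $\la$ is tame whenever all its hook lengths are less than $p$. The converse fails: $((3,1^2),(1))$ is tame, and has an inversion, for $p=3$ and $\delta=2$.

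Suppose that $\la$ is tame and $(i,j)$ is an inversion. Then $i$ and $j$ have the same colour. Also $j-i<p$, for otherwise $j-p>i$ and $(i,j-p)$ would be an inversion that is not short. The vertices $i<j$ are labelled $\vee,\wedge$ in $\la^{(d_c)}$ exactly when $a(i)\leq0<a(j)$ and $b(i)\geq c>b(j)$. By tameness, this gives:
\begin{equation}\label{pairs}
\begin{array}{c}
\text{the pairs $\vee\cdots\wedge$ in $\la^{(d_c)}$ are exactly}\\
\text{the normalised inversions of colour $c$.}
\end{array}
\end{equation}
All vertices in these pairs lie between the first $\vee$ and the last $\wedge$. Hence they are distinct modulo $p$.

The {\em cups} of a weight diagram are obtained by repeatedly joining a $\vee$ to a neighbouring $\wedge$ on its right, ignoring $\circ$'s, $\times$'s and vertices already joined. The remaining $\wedge$'s and $\vee$'s are {\em rays}. The cups of $\la^{(d)}$ and the partition $\pi_d(\la)$ depend only on the set of pairs $\vee\cdots\wedge$. So for $d=d_c$ they can be read off from the subsequence $\la_{[c]}$ of $\la^{(d_c)}$ formed by the vertices of colour $c$. In this subsequence, $i$ is labelled $\wedge$ if $a(i)\geq1$ and $\vee$ otherwise. By the {\em cups of $\la$} we mean the cups of all the diagrams $\la^{(d)}$, $d\in\D$.

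\phantomsubsection{Switches}
Let $(i,j)$ be a normalised inversion of colour $c$ of a tame $\la$. The {\em switch} at $(i,j)$ interchanges the labels of $i$ and $j$ in $\la^{(d_c)}$. Equivalently, it interchanges $v(i+np)$ and $v(j+np)$ for all $n$. The result is a pair of $p$-cores with the same colours. Both $|\la^\rL|$ and $|\la^\rR|$ drop by $j-i$, and $\la_{[c']}$ is unchanged for $c'\neq c$.

\begin{Lemma}\label{switch}
A switch of a tame bipartition is tame.
\end{Lemma}

\begin{proof}
Let $\mu$ be the switch of $\la$ at $(i,j)$, and let $(l,l')$ be an inversion of $\mu$. The function $a_\mu$ is weakly decreasing along $\cdots<i<j<i+p<j+p<\cdots$. So at most one of $l,l'$ lies in this sequence. If neither does, then $(l,l')$ is an inversion of $\la$, hence short.

Otherwise, we may translate so that $l$ or $l'$ lies in $\{i,j\}$. In the first case $v_\la(i)\preceq v_\mu(l)\prec v_\la(l')$, so $(i,l')$ is an inversion of $\la$. As it is short, $v_\mu(l)=v_\la(i)$ and $(l,l')$ is short too. In the second case, argue in the same way with the inversion $(l,j)$ of $\la$.
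\end{proof}

For a set $S$ of cups of a tame $\la$, let $\la_S$ be the result of switching at all cups in $S$, and let $Q_\la$ be the set of all $\la_S$. For a tuple of partitions $\al$, regarded as a tuple of weights for $K$, define $\al_S$ and $Q_\al$ in the same way. Switches generate an equivalence relation on tame bipartitions, whose equivalence classes we simply call {\em classes}.

\begin{Lemma}\label{dictionary}
Let $\Ga$ be a finite non-empty subset of a class that is closed under switches. Then $\pi$ maps $\Ga$ bijectively onto an ideal. It matches the cups of $\la$ with those of $\pi(\la)$, and $\pi(\la_S)=\pi(\la)_S$. Every switch is a composite of switches at cups.
\end{Lemma}

\begin{proof}
Within a class, the colours are fixed and $\la_{[c]}$ varies by finite permutations of its labels. So $\la_{[c]}$ is determined by $\pi_{d_c}(\la)$. These subsequences and the colours determine $a$ and then $b$, which proves injectivity. Removing a box from $\pi_{d_c}(\la)$ amounts to switching a neighbouring pair $\vee\wedge$ in $\la_{[c]}$, and such a pair is a cup. A general switch removes a rim hook from $\pi_{d_c}(\la)$, and this can be done one box at a time. The remaining assertions follow from (\ref{pairs}).
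\end{proof}

\phantomsubsection{The induction step}
Let $\sigma_i$ be the permutation of $\Z$ interchanging $i+np$ and $i+1+np$ for all $n$. It acts on pairs of $p$-cores by $v_{\sigma_i\mu}:=v_\mu\circ\sigma_i$. If $\la^\rL\neq\varnothing$, then $a(i)<a(i+1)$ for some $i$.

\begin{Lemma}\label{step}
Let $\la$ be tame with $a(i)<a(i+1)$.
\begin{itemize}
\item[(1)] Suppose that $b(i)\leq b(i+1)$. Then $\la':=\sigma_i\la$ is tame and $|(\la')^\rL|<|\la^\rL|$. The permutation $\sigma_i$ matches the cups of $\la'$ and $\la$, preserving their colours, and $\sigma_i(\la'_S)=\la_{\sigma_iS}$. Moreover, there is a $k>0$ such that, for every $\mu\in Q_{\la'}$, the entries of $v_\mu(i)-v_\mu(i+1)$ are non-negative with sum $k$.
\item[(2)] Suppose that $b(i)>b(i+1)$. Translate so that $v(i)=(0,c)$ and $v(i+1)=(1,c-1)$; thus $C:=(i,i+1)$ is a cup. Remove the box of content $i$ from $\la^\rL$ to get $\la'$. Then $\la'$ is tame, and its cups are the cups of $\la$ other than $C$, with the same colours. Every $\mu\in Q_{\la'}$ has $v_\mu(i)=(1,c)$ and $v_\mu(i+1)=(0,c-1)$.
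\end{itemize}
\end{Lemma}

\begin{proof}
(1) The only pairs whose order is reversed by $\sigma_i$ are the translates of $(i,i+1)$. These are inversions neither of $\la$ nor of $\la'$, and their two members have different colours. So $\sigma_i$ matches inversions and cups, and it commutes with switches. In particular $\la'$ is tame. Passing to $\la'$ removes $a(i+1)-a(i)$ boxes from $\la^\rL$.

Let $k>0$ be the colour of $i+1$ minus the colour of $i$ in $\la$. For $\mu\in Q_{\la'}$, the entries of $v_\mu(i)-v_\mu(i+1)$ add up to $k$. If one of them were negative, then $(i,i+1)$ would be an inversion of $\mu$ or of $\sigma_i\mu$. Both are tame by Lemma~\ref{switch}, so this would force $k=0$.

(2) We have $v_{\la'}(i)=(1,c)$ and $v_{\la'}(i+1)=(0,c-1)$. We claim that no inversion $(l,l')$ of $\la'$ has an endpoint congruent to $i$ or $i+1$. It cannot have two such endpoints, since $a_{\la'}$ is weakly decreasing along these vertices. If $l\in\{i,i+1\}$, then $v_\la(l')\succ(1,c)$ or $v_\la(l')\succ(0,c-1)$. Either way, $(i,l')$ is an inversion of $\la$ that is not short. If $l'\in\{i,i+1\}$, the same goes for $(l,i+1)$. This proves the claim.

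Hence $\la'$ is tame, and its normalised inversions are obtained from those of $\la$ by discarding the ones of colour $c$ that involve $i$ or $i+1$. Deleting a neighbouring pair $\vee\wedge$ from a weight diagram does not affect the other cups. So the remaining statements follow from (\ref{pairs}) and the claim.
\end{proof}

If $\D=\varnothing$, we declare every pair of $p$-cores $\la$ to be tame, with no cups and no switches. Thus $Q_\la=\{\la\}$.

\section{Rigidity of deformed arc algebras}\label{s3}

In this section $R$ is a noetherian local domain with maximal ideal $\m$, residue field $\Bbbk$ and fraction field $\F$. We fix an ideal $U$ and non-zero elements $u_d\in\m$ for $d\in\D$. We will deform $K_U$ over $R$ and characterise the result. Here Greek letters denote elements of $U$.

\phantomsubsection{The undeformed algebra}
The results of \cite{BS1,BS2} hold over any field. The algebra $K_U$ has a homogeneous basis of diagrams $(\underline\mu\al\overline\la)$ with $\al\in Q_\la\cap Q_\mu$. If $\al=\la_S=\mu_{S'}$, the degree of this diagram is $|S|+|S'|$. By \cite[Theorem 4.4]{BS1}, the product $(\underline\mu\al\overline\al)(\underline\al\al\overline\la)$ equals $(\underline\mu\al\overline\la)$ modulo diagrams whose weight is properly contained in $\al$. So these products also form a basis. We abbreviate $\la_{\{C\}}$ to $\la_C$.

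\begin{Lemma}\label{gen}
The algebra $K_U$ is quasi-hereditary and standard Koszul, hence Koszul. If $\la\in U$ is maximal under inclusion and $e':=1-e_\la$, then $K_U$ is generated by $e'K_Ue'$, $e_\la$, and the diagrams $(\underline\la\be\overline\be)$ and $(\underline\be\be\overline\la)$ for $\be=\la_C$, where $C$ runs over the cups of $\la$.
\end{Lemma}

\begin{proof}
Quasi-heredity follows from the cellular basis as in \cite[\S5]{BS1}, because $U$ is closed under removing boxes. By \cite[Theorem 5.3]{BS2}, the standard $K$-module labelled by a partition has a linear projective resolution, whose terms are sums of projectives labelled by its subpartitions. Take tensor products and apply $e_U$. This gives linear projective resolutions of the $V(\al)$, and by reflecting diagrams, of the right standard modules too. So $K_U$ is standard Koszul, and therefore Koszul by \cite{ADL}. In particular, it is generated in degrees $0$ and $1$. The listed diagrams are the only basis vectors of degree $1$ outside $e'K_Ue'$.
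\end{proof}

\phantomsubsection{Functions on a cube}
Fix $\la\in U$. For a cup $C$ in the component of $\la$ indexed by $d$, put $u_C:=u_d$. Define $\xi_C:Q_\la\to R$ by $\xi_C(\la_S):=u_C$ if $C\in S$, and $\xi_C(\la_S):=0$ otherwise. For any family indexed by cups, a set as a subscript denotes a product; for instance $u_S=\prod_{C\in S}u_C$. Let
$$
Z_\la:=R[\xi_C\mid C\text{ a cup of }\la],
$$
a ring of functions on $Q_\la$. It has the basis $\{\xi_S\}$, and the matrix of values of this basis is triangular with diagonal entries $u_S$. The ring $Z_\la$ is local. An element is a unit as soon as one of its values is a unit.

Let $\hat C$ be the smallest cup enclosing $C$. If there is none, interpret $\xi_{\hat C}$ as $0$. Set
$$
Y_C:=\xi_C-\xi_{\hat C},\qquad \bar Y_C:=\xi_C+\xi_{\hat C}-u_C .
$$
At each point of $Q_\la$, one of these two functions vanishes and the other equals $\pm u_C$. Put $\tau(\mu):=\{C\mid Y_C(\mu)\neq0\}$. Working inwards from the outermost cups, one sees that $\tau$ is a bijection from $Q_\la$ to the set of all sets of cups. Let $Q(T):=\{\mu\mid\tau(\mu)\supseteq T\}$, and $Q(C):=Q(\{C\})$.

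\begin{Lemma}\label{cube}
The following hold.
\begin{itemize}
\item[(1)] $Q_\la\cap Q_{\la_C}\subseteq Q(C)$ for each cup $C$.
\item[(2)] The elements of $Z_\la$ vanishing outside $Q(T)$ form the ideal $Y_TZ_\la$.
\item[(3)] Let $g$ be an $\F$-valued function on $Q(T_1)\cup\dots\cup Q(T_n)$. If the restriction of $g$ to each $Q(T_l)$ extends to an element of $Z_\la$, then so does $g$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Let $C=(i,j)$ and $\la_S\in Q_{\la_C}$. If $\hat C=(i',j')$ exists, then $(i',i)$ is a cup of $\la_C$. So $i'$ and $i$ have different labels in $\la_S$, that is, exactly one of $C,\hat C$ lies in $S$.

Now let $C$ be outermost. In its component of $\la$, either all rays to the left of $C$ are labelled $\wedge$ or all rays to the right are labelled $\vee$. Accordingly, $i$ or $j$ is a ray of $\la_C$. Labels of rays are constant on $Q_{\la_C}$, so $C\in S$.

(2) The value $Y_T(\mu)$ is $\pm u_T$ if $T\subseteq\tau(\mu)$, and zero otherwise. So the matrix of values of the $Y_T$ is triangular, with the same determinant up to sign as that of the $\xi_S$. Therefore $\{Y_T\}$ is a basis of $Z_\la$. By triangularity, an element vanishing outside $Q(T)$ involves only the $Y_{T'}$ with $T'\supseteq T$.

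(3) The value $\bar Y_T(\mu)$ is $\pm u_T$ if $T\cap\tau(\mu)=\varnothing$, and zero otherwise. As in (2), $\{\bar Y_T\}$ is a basis of $Z_\la$. Extend $g$ arbitrarily to $Q_\la$ and write $g=\sum_Tg_T\bar Y_T$ with $g_T\in\F$. On $Q(T_l)$, the $\bar Y_T$ with $T\cap T_l\neq\varnothing$ vanish and the others are linearly independent. So the hypothesis says that $g_T\in R$ whenever $T$ is disjoint from some $T_l$. The sum of these terms is the required extension.
\end{proof}

\phantomsubsection{Arc orders}
An {\em arc order of type $U$} is an $R$-algebra $A$ with orthogonal idempotents $e_\la$ ($\la\in U$) summing to $1$ and satisfying the following axioms.
\begin{itemize}
\item[(A1)] $A$ is an $R$-subalgebra of $\prod_{\al\in U}\End_\F(V_\al)$ that spans it over $\F$. Here $V_\al$ is a vector space with $\dim e_\la V_\al=1$ if $\al\in Q_\la$ and $e_\la V_\al=0$ otherwise.
\item[(A2)] Regarding elements of $e_\la Ae_\la$ as functions on $Q_\la$ by (A1), we have $e_\la Ae_\la=Z_\la$.
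\item[(A3)] There are $x_{\la\al}\in e_\la Ae_\al$ and $y_{\al\la}\in e_\al Ae_\la$ for $\al\in Q_\la$ such that $\{x_{\mu\al}y_{\al\la}\mid\al\in Q_\la\cap Q_\mu\}$ is an $R$-basis of $e_\mu Ae_\la$ for all $\la,\mu$.
\end{itemize}
These axioms pass to tensor products, and to truncations at smaller ideals. Note that $x_{\mu\al}y_{\al\la}$ acts as zero on $V_\be$ unless $\be\in Q_\al$. Let $\gamma_{\la\al}$ be the value of $x_{\la\al}y_{\al\la}$ at $\al$.

\begin{Lemma}\label{gram}
In an arc order, $\gamma_{\la\al}\in R^\times u_S$ for $\al=\la_S$. If one arc order of type $U$ is contained in another with the same idempotents, then they are equal.
\end{Lemma}

\begin{proof}
Choose a total order on $U$ refining inclusion. The two bases $\{x_{\la\al}y_{\al\la}\}$ and $\{\xi_S\}$ of $Z_\la$ both have triangular matrices of values. So the transition matrix is triangular, and it is invertible over $R$. Comparing diagonal entries gives the first statement.

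Next consider the pairing $e_\mu Ae_\la\times e_\la Ae_\mu\to R$, $(f,g)\mapsto\sum_\al(fg)(\al)$. Choose basis vectors in the lines $e_\la V_\al$ and $e_\mu V_\al$. In the bases (A3), the Gram matrix is then a product of two triangular matrices, and its determinant is $\prod_{\al\in Q_\la\cap Q_\mu}\gamma_{\la\al}\gamma_{\mu\al}$. Up to a unit, this non-zero element is independent of $A$. For an inclusion of arc orders, the determinants of the inclusion maps on the two spaces must therefore be units.
\end{proof}

Deformations of arc algebras by changing the Frobenius algebra are well known; see for example \cite{EST}. We include the construction in the form needed here.

\begin{Lemma}\label{exist}
There is an arc order $K_U^R$ of type $U$ with $K^R_U\otimes_R\Bbbk\cong K_U$, in which $x_{\la\al}$ and $y_{\al\la}$ reduce to $(\underline\la\al\overline\al)$ and $(\underline\al\al\overline\la)$.
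\end{Lemma}

\begin{proof}
It suffices to treat one tensor factor, with parameter $u$, and to take for $U$ the partitions inside an $N\times N$ square. We may then regard weights as sequences of $N$ $\wedge$'s and $N$ $\vee$'s. The {\em closure} of $\al$ is the weight $\vee^N\al\wedge^N$. By its definition in \cite[\S4]{BS1}, $K_U$ is the quotient of Khovanov's algebra on $4N$ vertices by the span of the oriented circle diagrams whose weight is not a closure.

Let $H$ be the algebra given by Khovanov's construction \cite{Kh} for the Frobenius algebra $R[\mathsf x]/(\mathsf x^2-u\mathsf x)$, with counit $1\mapsto0$, $\mathsf x\mapsto1$. Over $\F$ this Frobenius algebra splits into two of rank one. So $H\otimes\F$ has a basis of circle diagrams in which each circle is marked by a root, $0$ or $u$. The product of two composable basis vectors is zero unless they induce the same marking of the vertices. If they do, it is a non-zero multiple of the basis vector with that marking.

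Convert markings to weights by writing $\vee$ at the odd vertices marked $0$ and the even vertices marked $u$, and $\wedge$ elsewhere. Every cup or cap joins vertices of opposite parity, so markings of a circle diagram correspond to its orientations. Hence $H\otimes\F$ is a product of matrix algebras indexed by weights. The rows and columns of the factor for $\omega$ are indexed by the cup diagrams that are oriented by $\omega$. Define $K_U^R$ to be the image of $H$ in the product of the factors indexed by closures.

To an oriented circle diagram of weight $\omega$, attach the element of $H$ that has $1$ on each anticlockwise circle and $\mathsf x-\rho$ on each clockwise circle. Here $\rho$ is the root corresponding to the anticlockwise orientation of that circle. These elements form a basis of $H$ lifting the usual diagram basis. Such an element has a non-zero component at $\omega$. Its other components are at weights obtained by making further circles clockwise.

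The labels on an anticlockwise circle read $\vee\wedge\cdots\vee\wedge$ along the number line, so reversing it moves $\vee$'s to the right. This cannot turn a non-closure into a closure. Thus the basis vectors whose weight is not a closure map to zero in $K_U^R$. By triangularity, the others map to a basis. This proves that $K_U^R\otimes\Bbbk\cong K_U$.

Axiom (A1) is now clear. For (A2), the ring $e_\la K_U^Re_\la$ is generated by the elements $\mathsf x$ on the circles of the closed diagram. The circle coming from a cup $C$ of $\la$ gives the function $\xi_C$ or $u-\xi_C$. Every other circle passes through an added vertex and gives a constant. Finally, (A3) holds modulo $\m$, hence it holds by Nakayama's lemma.
\end{proof}

\begin{Theorem}\label{rigid}
Every arc order of type $U$ is isomorphic to $K_U^R$, by an isomorphism preserving the idempotents $e_\la$.
\end{Theorem}

\begin{proof}
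Let $A$ be an arc order, and write $A^\circ:=K_U^R$. We use induction on $|U|$, the case $U=\{\varnothing\}$ being trivial. Choose $\la\in U$ maximal under inclusion and put $e':=1-e_\la$. By induction, $e'Ae'\cong e'A^\circ e'$.

This isomorphism respects the labels of the simple modules over $\F$, because $\al$ is the smallest $\mu$ with $e_\mu V_\al\neq0$. So we can identify the spaces $e'V_\al$ for the two algebras, and then identify the spaces $e_\la V_\al$ arbitrarily. In this way $A$ and $A^\circ$ become subalgebras of the same algebra $\prod_\al\End(V_\al)$, with the same idempotents and with $e'Ae'=e'A^\circ e'$.

Let $C$ be a cup of $\la$ and $\be:=\la_C$. Put $x_C:=x_{\la\be}$ and $y_C:=y_{\be\la}$ in $A$. By Lemma~\ref{cube}(1) and (2), we have $x_Cy_C=zY_C$ for some $z\in Z_\la$. Evaluating at $\be$ and using Lemma~\ref{gram} shows that $z$ is a unit. After replacing $x_C$ by $z^{-1}x_C$, we may assume that $x_Cy_C=Y_C$. Choose $x_C^\circ,y_C^\circ\in A^\circ$ in the same way.

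All four elements are non-zero on $V_\al$ precisely for $\al\in Q(C)$. So there is a function $t_C:Q(C)\to\F^\times$ with
$$
y_C=y_C^\circ t_C,\qquad x_C=t_C^{-1}x^\circ_C .
$$
For distinct cups $C$ and $C'$, the product $y^\circ_{C'}x^\circ_C$ lies in $e'A^\circ e'=e'Ae'$. Therefore
$$
(t_C/t_{C'})\,Y_CY_{C'}=x_{C'}(y^\circ_{C'}x^\circ_C)y_C\in e_\la Ae_\la=Z_\la .
$$
By Lemma~\ref{cube}(2), the function $t_C/t_{C'}$ on $Q(\{C,C'\})$ extends to an element of $Z_\la$. By symmetry so does its inverse. Hence its values are units.

We claim that there are a function $t:Q_\la\to\F^\times$ and units $z_C\in Z_\la$ such that $t=z_Ct_C$ on each $Q(C)$. Enumerate the cups as $C_1,C_2,\dots$, and start with $t:=t_{C_1}$ on $Q(C_1)$. Suppose that $t$ has been defined on $Q(C_1)\cup\dots\cup Q(C_{n-1})$. For each $l<n$, the function $t/t_{C_n}$ on $Q(\{C_l,C_n\})$ is the restriction of a unit of $Z_\la$. By Lemma~\ref{cube}(3), some $z_{C_n}\in Z_\la$ agrees with it on all of these sets, and $z_{C_n}$ is a unit. Extend $t$ to $Q(C_n)$ as $z_{C_n}t_{C_n}$. After the last cup, put $t(\la):=1$. This proves the claim.

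View $t$ as an element of $e_\la(A\otimes\F)e_\la$, and let $\theta:=e'+t$. Conjugation by $\theta$ fixes $e'A^\circ e'$ and $Z_\la$ pointwise, and
$$
\theta^{-1}y^\circ_C\theta=y_Cz_C\in A,\qquad
\theta^{-1}x^\circ_C\theta=z_C^{-1}x_C\in A .
$$
By Lemma~\ref{gen} and Nakayama's lemma, $A^\circ$ is generated by $e'A^\circ e'$, $Z_\la$ and the elements $x_C^\circ,y_C^\circ$. Thus $\theta^{-1}A^\circ\theta\subseteq A$, and equality holds by Lemma~\ref{gram}.
\end{proof}

\section{Indecomposable objects in the oriented Brauer category}\label{s4}

We now compute the data needed to apply Theorem~\ref{rigid}. If $p<\infty$, let $W$ be a complete discrete valuation ring of characteristic zero with residue field $\Bbbk$. If $p=\infty$, let $W:=\Bbbk$. Choose a lift $\delta_0\in W$ of $\delta$, and set
$$
R:=W[[\epsilon]],\qquad\tilde\delta:=\delta_0+\epsilon,\qquad u_d:=\tilde\delta-d\quad(d\in\D).
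$$

\phantomsubsection{Characters and translation functors}
The oriented Brauer category over $R$ has as its objects the words in $\uparrow$ and $\downarrow$. Its morphism spaces are free on the oriented Brauer diagrams, and a closed loop is evaluated as $\tilde\delta$. Let $\cC$ be its additive Karoubi envelope, which is a Krull--Schmidt category. Every word is isomorphic to some $X_{m,n}:=\ \uparrow^m\downarrow^n$, and $\End(X_{r,s})\otimes_R\Bbbk=B_{r,s}(\delta)$. We write $\one$ for the empty word. The functor $E:=\ \uparrow\otimes-$ has right adjoint $F:=\ \downarrow\otimes-$.

We use three standard facts. The first two apply over $\F$ because $\tilde\delta$ is transcendental over $\mathbb Q$.
\begin{itemize}
\item[(F1)] Over $\F$, the category is split semisimple with simple objects $L(\al)$ indexed by all bipartitions. The space $\Hom(L(\al),X_{r,s})$ is the cell module labelled by $\al$ if $\al\in\La_{r,s}$, and is zero otherwise. See \cite[Theorem 6.3]{CDDM} and \cite{CW}.
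\item[(F2)] There is a Jucys--Murphy endomorphism $\Omega$ of the functor $E$ on $\cC$. Together with the crossings $s_j$, it gives an action of the degenerate affine Hecke algebra on $E^k$, with $\Omega_{j+1}=s_j\Omega_js_j+s_j$; see \cite{BCNR}. The object $EL(\al)$ is the multiplicity-free sum of the $L(\be)$, where $\be$ is obtained by adding a box to $\al^\rL$ or removing a box from $\al^\rR$. If the box has content $\kappa$, then $\Omega$ acts on $L(\be)$ as $\kappa$ or $-\kappa-\tilde\delta$, respectively. See \cite[Theorem 3.3]{CDDM} and \cite[Lemma 2.3]{BS3}.
\item[(F3)] (Kato's theorem.) Over $\Bbbk$, the degenerate affine Hecke algebra of rank $k$ has a unique simple module on which all $\Omega_j-i$ are nilpotent, for a given $i\in\Bbbk$. It is absolutely simple of dimension $k!$. See \cite[Theorem 4.3.2]{Kl}.
\end{itemize}

The {\em character} $\ch X$ of $X\in\cC$ is the formal sum of the labels of its simple summands over $\F$. If $\ch X$ is multiplicity-free, we regard $\End(X)$ as a ring of functions on these labels.

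For $i\in\Z$, let $E_i$ be the summand of $E$ on which the eigenvalues of $\Omega$ are congruent to $i$ modulo $\m$. Let $F_i$ be the summand of $F$ right adjoint to it. For $d\in\D$, (F2) says that $E_i$ acts on characters by moving an element $l\equiv i\pmod p$ of $I_\wedge(\al)$ or of $I_\vee^d(\al)$ to $l+1$, in all possible ways. The corresponding eigenvalue of $\Omega$ is $l$ or $l-u_d$, respectively. By adjunction, $F_i$ reverses these moves.

\phantomsubsection{Filtration by through strands}
The material in this subsection is standard; compare \cite{CDDM,CW}. Let $\cI_k$ be the ideal of morphisms that factor through sums of words of length at most $k$. Between words, it is spanned by the diagrams with at most $k$ through strands. Writing $\Sigma_m$ for the symmetric group, put
\begin{gather*}
H_{m,n}:=\End(X_{m,n})/\cI_{m+n-1}=R[\Sigma_m\times\Sigma_n],\\
M^{m,n}(X):=\Hom(X,X_{m,n})/\cI_{m+n-1},\qquad
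M_{m,n}(X):=\Hom(X_{m,n},X)/\cI_{m+n-1}.
\end{gather*}
A diagram factors uniquely into caps, a permutation and cups. It follows, first for words and then by additivity, that $M^{m,n}(X)$ and $M_{m,n}(X)$ are projective $H_{m,n}$-modules, and that composition gives an isomorphism
\begin{equation}\label{layers}
\bigoplus_{m+n=k}M_{m,n}(X')\otimes_{H_{m,n}}M^{m,n}(X)\ \cong\ \cI_k(X,X')/\cI_{k-1}(X,X').
\end{equation}
The ordinary character of either module for $X$ is the part of $\ch X$ supported on bipartitions of $(m,n)$. The cell module labelled by such a bipartition $\al$ is $M_{m,n}(X_{r,s})\otimes_{H_{m,n}}S(\al)$, where $S(\al)$ is the outer tensor product of Specht modules. Recall that if $\al$ is a pair of $p$-cores, then $S(\al)$ is projective and its block is a matrix algebra over $R$. Every other block has fewer simple modules than ordinary characters.

\begin{Lemma}\label{indec}
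The indecomposable objects of $\cC$ correspond to the indecomposable projective $H_{m,n}$-modules for $m,n\geq0$. The character of such an object is the character of the corresponding module plus terms of smaller size. Objects with equal characters are isomorphic.

The indecomposable summands of $X_{r,s}$ are the objects with $(m,n)=(r-h,s-h)$ for some $h\geq0$, except that $\one$ is omitted if $\delta=0$ and $r=s>0$.
\end{Lemma}

\begin{proof}
Realise an indecomposable object as a summand of $X_{m,n}$ with $m+n$ minimal. Its idempotent does not lie in $\cI_{m+n-1}$, so it maps to a primitive idempotent of $H_{m,n}$. Conversely, every primitive idempotent of $H_{m,n}$ lifts to one of $\End(X_{m,n})$, uniquely up to conjugacy. This gives the correspondence and the form of the characters. Projective characters of a finite group are linearly independent, hence so are the characters of the indecomposable objects.

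If $(m,n)\neq(0,0)$, then $X_{m,n}$ is a summand of $X_{m+1,n+1}$, by straightening a zigzag. If $\delta\neq0$, then $\one$ is a summand of $X_{1,1}$. If $\delta=0$ and $r>0$, every composite $\one\to X_{r,r}\to\one$ lies in $\m$. All other values of $(m,n)$ are excluded by (F1).
\end{proof}

For a pair of $p$-cores $\la$, let $P(\la)$ be the object corresponding to $S(\la)$. It is the unique indecomposable whose character is $\la$ plus terms of smaller size. For tame $\la$, define the ring $Z_\la$ of functions on $Q_\la$ as in \S\ref{s3}, with $u_C:=u_d$ for a cup $C$ of $\la^{(d)}$.

\begin{Theorem}\label{proj}
If $\la$ is tame, then $\ch P(\la)=\sum_{\mu\in Q_\la}\mu$ and $\End(P(\la))=Z_\la$.
\end{Theorem}

\begin{proof}
Suppose first that $\D=\varnothing$, and that $\la$ is a bipartition of $(m,n)$. Let $E'$ be the sum of the distinct functors $E_i$, $i\in\Z$. By (F2), $E'$ only adds boxes. So the character of the summand $(E')^mX_{0,n}$ of $X_{m,n}$ is exactly the part of $\ch X_{m,n}$ of size $m+n$. This summand contains $P(\la)$, so $\ch P(\la)=\la$ and $\End(P(\la))=R$.

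Now let $\D\neq\varnothing$, and use induction on $|\la^\rL|$. If $\la^\rL=\varnothing$, then $\la$ has no cups, $P(\la)$ is a summand of $X_{0,n}$, and the result is clear. Otherwise choose $i$ and $\la'$ as in Lemma~\ref{step}, and put $P':=P(\la')$ and $Z':=Z_{\la'}=\End(P')$. It is enough to find an object $N$ with the stated character and endomorphism ring. Indeed, $N$ is then indecomposable because $Z_\la$ is local, so $N\cong P(\la)$.

{\em Case} (1) {\em of Lemma}~\ref{step}. For each $\mu\in Q_{\la'}$ there are exactly $k$ possible moves from residue $i$ to residue $i+1$, and none in the opposite direction. These moves are independent. So on characters we have
$$
E_i^k\mu=k!\,\sigma_i\mu,\qquad F_i^k\sigma_i\mu=k!\,\mu .
$$
By (F3), the image of the affine Hecke algebra in $\End(E_i^kP')$ is a matrix algebra of size $k!$ modulo its radical. Lifting matrix units gives $E_i^kP'\cong N^{\oplus k!}$, where $\ch N=\sum_{\mu\in Q_\la}\mu$.

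For $f\in Z'$, the endomorphism $E_i^kf$ acts on the $\sigma_i\mu$-isotypic component by the scalar $f(\mu)$. It is therefore central, and it restricts to the function $f\circ\sigma_i$ on $N$. Thus $Z_\la\subseteq\End(N)$. Conversely, $F_i^kN\cong(P')^{\oplus k!}$ by Lemma~\ref{indec}. The same argument applied to $F_i^k$ shows that $g\circ\sigma_i\in Z'$ for all $g\in\End(N)$. Hence $\End(N)=Z_\la$.

{\em Case} (2) {\em of Lemma}~\ref{step}. Put $N:=E_iP'$. For $\mu=\la'_S$ there are exactly two moves, and
$$
E_i\mu=\la_S+\la_{S\cup\{C\}},\qquad F_i\la_S=F_i\la_{S\cup\{C\}}=\mu .
$$
So $N$ has the required character, and $F_iN\cong P'\oplus P'$. The functor $E_i$ embeds $Z'$ in $\End(N)$ as the subring generated by the $\xi_{C'}$ with $C'\neq C$. The endomorphism $\Omega$ of $N$ is the function $i-\xi_C$. By adjunction, $\End(N)\cong\Hom(P',F_iN)$ is free of rank two over $Z'$. It remains to show that $1,\Omega$ is a basis.

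Let $\n$ be the maximal ideal of $Z'$. If $1,\Omega$ is not a basis, then $\Omega\in R+\n\End(N)$ by Nakayama's lemma. Consider $G:=\End(E_i^2P')$. For each $\mu\in Q_{\la'}$, the character $E_i^2\mu$ is twice a single bipartition, which determines $\mu$. So $G\neq0$, and $Z'$ maps to the centre of $G$. Thus $G/\n G$ is a non-zero $\Bbbk$-algebra, and in it $\Omega_1$ is a scalar by our assumption. The relation $\Omega_2=s_1\Omega_1s_1+s_1$ then gives $\Omega_2-\Omega_1=s_1$, which is invertible. But $\Omega_1-i$ and $\Omega_2-i$ are commuting nilpotent elements. This contradiction completes the proof.
\end{proof}

The indecomposable projective modules for $\End(X_{r,s})$ are the $\Hom(P,X_{r,s})$, where $P$ runs over the indecomposable summands of $X_{r,s}$. The multiplicity of the corresponding simple $B_{r,s}(\delta)$-module in $C_{r,s}(\mu)$ is the coefficient of $\mu$ in $\ch P$. So we obtain the following extension of the rule in \cite{Ta}, valid for all $r$ and $s$.

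\begin{Corollary}\label{dec}
Let $\la\in\La_{r,s}$ be tame, with $\la\neq(\varnothing,\varnothing)$ if $\delta=0$ and $r=s>0$. The simple module labelled by $\la$ occurs once in $C_{r,s}(\mu)$ if $\mu\in Q_\la$, and does not occur otherwise.
\end{Corollary}

\section{The Morita theorem}\label{s5}

We keep the notation of \S\ref{s4}. The first step is an isomorphism over $R$.

\begin{Theorem}\label{iso}
Let $\Ga$ be a finite non-empty subset of a class of tame bipartitions that is closed under switches, and let $U:=\pi(\Ga)$. There is an isomorphism
$$
A:=\End\Big(\bigoplus_{\la\in\Ga}P(\la)\Big)\cong K_U^R
$$
taking the identity of $P(\la)$ to $e_{\pi(\la)}$.
\end{Theorem}

\begin{proof}
Identify $\Ga$ with $U$ by Lemma~\ref{dictionary}. By Theorem~\ref{rigid}, it suffices to check that $A$ is an arc order. Axioms (A1) and (A2) follow from (F1) and Theorem~\ref{proj}.

The $H_{m,n}$-module $M^{m,n}(P(\la))$ is projective, and its character is a multiplicity-free sum of pairs of $p$-cores. So it is the direct sum of the $S(\al)$ for the bipartitions $\al\in Q_\la$ of $(m,n)$. For such an $\al$, let $f_\al\in\End(X_{m,n})$ be an idempotent with image $P(\al)$. Then $f_\al M^{m,n}(P(\la))$ is free of rank one. Lift a generator to a morphism $y_{\al\la}:P(\la)\to P(\al)$. Define $x_{\la\al}:P(\al)\to P(\la)$ similarly, using $M_{m,n}(P(\la))f_\al$.

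The block of $S(\al)$ is a matrix algebra in which the image of $f_\al$ has rank one. So (\ref{layers}) shows that the $x_{\mu\al}y_{\al\la}$ with $|\al|=k$ give a basis of the $k$th layer of $\Hom(P(\la),P(\mu))$. This proves (A3).
\end{proof}

\phantomsubsection{Blocks with tame labels}
Since $R$ is complete, the blocks of $B_{r,s}(\delta)$ lift to blocks of $\End(X_{r,s})$. Two labels lie in the same block if and only if they are joined by a chain in which consecutive terms occur in the character of a common indecomposable summand of $X_{r,s}$.

\begin{Lemma}\label{tameblock}
If every label of $B_\Ga$ is tame, then $\Ga$ lies in one class and is closed under switches. Moreover, statements {\rm(1)} and {\rm(2)} of Theorem~\ref{main} hold for $B_\Ga$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{indec}, the summands of $X_{r,s}$ in this block are the $P(\la)$ for $\la\in\Ga$, with $\one$ omitted in the exceptional case. The first assertion follows from Theorem~\ref{proj} and the last statement of Lemma~\ref{dictionary}. The basic algebra of $B_\Ga$ is therefore $A\otimes\Bbbk\cong K_U$, or $eK_Ue$ in the exceptional case.

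For $\al\in\Ga$, the cell module over $R$ is $M_{m,n}(X_{r,s})f_\al$. This is the quotient of $\Hom(P(\al),X_{r,s})$ by $\cI_{|\al|-1}$. By the basis in the proof of Theorem~\ref{iso}, the equivalence takes it to
$$
Ae_\al\Big/\sum_{\be\in Q_\al\setminus\{\al\}}Ae_\be Ae_\al ,
$$
multiplied by $e$ in the exceptional case. Modulo $\m$, the displayed module is $V(\pi(\al))$.
\end{proof}

When $p=\infty$ every bipartition is tame. So in characteristic zero, labels related by a switch lie in the same block. This known fact is used in the next proof.

\begin{Lemma}\label{coretame}
If every label of $B_\Ga$ is a pair of $p$-cores, then every label is tame.
\end{Lemma}

\begin{proof}
We may assume that $p<\infty$ and $\D\neq\varnothing$. Suppose that $\la\in\Ga$ has a normalised inversion $(i,j)$ that is not short. Put $c:=b(j)+1$ and $d:=d_c$. Then $i$ and $j$ are labelled $\vee$ and $\wedge$ in $\la^{(d)}$. Interchange these labels to obtain $\mu\in\La_{r,s}$.

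Either $a(j)\geq2$ or $b(i)\geq c+1$. In the first case $I_\wedge(\mu)$ contains $j+p$ but not $j$. In the second case $I^d_\vee(\mu)$ contains $i-p$ but not $i$. So $\mu$ is not a pair of $p$-cores.

The block idempotent of $\Ga$ in $\End(X_{r,s})$ acts on a cell module as $1$ if its label lies in $\Ga$, and as $0$ otherwise. Specialise along the homomorphism $R\to W$, $\epsilon\mapsto d-\delta_0$, and pass to the fraction field of $W$. We obtain a central idempotent of $B_{r,s}(d)$ in characteristic zero. There $\la$ and $\mu$ are related by a switch, so the idempotent acts in the same way on their cell modules. Hence $\mu\in\Ga$, a contradiction.
\end{proof}

\phantomsubsection{Proof of Theorem~\ref{main} and Corollary~\ref{maincor}}
Lemmas~\ref{dictionary}, \ref{tameblock} and \ref{coretame} prove everything in the theorem apart from its last sentence. The blocks in (1) are quasi-hereditary by Lemma~\ref{gen}.

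For the converse we use a theorem of K\"onig and Xi \cite{KX}. For a cellular algebra, it says that the following are equivalent: being quasi-hereditary; having finite global dimension; having as many simple modules as cell modules. Each $B_\Ga$ is cellular with label set $\Ga$. By Lemma~\ref{indec}, $\Ga$ is a union of blocks of the algebras $H_{r-h,s-h}$. The simple $B_\Ga$-modules correspond to the simple modules of these blocks, with one omitted in the exceptional case. So there are fewer than $|\Ga|$ of them if $B_\Ga$ is exceptional or if some label is not a pair of $p$-cores. This proves the theorem.

Partitions of integers less than $p$ are $p$-cores. So the corollary follows from the theorem and Lemma~\ref{gen}. \qed

\section{Koszul blocks}\label{s6}

In this section we prove Theorem~\ref{koszul}. Quasi-hereditary blocks are Koszul by Theorem~\ref{main} and Lemma~\ref{gen}, and so is $B_{1,1}(0)\cong\Bbbk[x]/(x^2)$. For the converse, assume that $p\neq2$ and $(r,s,\delta)\neq(1,1,0)$.

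Let $A$ be the basic algebra of a block, realised as the reduction modulo $\m$ of the endomorphism algebra of a sum of indecomposables $P\in\cC$. Suppose that $A$ has a Koszul grading. After conjugating the grading, we may assume that the idempotents $e_P$ have degree zero. For a graded bimodule $M$, let $C_M(z)$ be the matrix of graded dimensions of the spaces $e_PMe_{P'}$. For an algebra, we index this matrix by its non-zero idempotents $e_P$. We will show that $C_A(z)$ is positive definite for $-1\leq z\leq0$.

\phantomsubsection{Graded Cartan determinants}
We begin with the contribution of the symmetric groups.

\begin{Lemma}\label{group}
Let $G$ be the basic algebra of a sum of blocks of $\Bbbk[\Sigma_m\times\Sigma_n]$, where $p\neq2$. For any non-negative grading on $G$ with $G_0$ semisimple, $\det C_G(z)$ has no zero in $[-1,0]$.
\end{Lemma}

\begin{proof}
This is trivial if $p=\infty$. In general, the entries of the power series $C_G(z)^{-1}$ are the graded Euler characteristics of the minimal projective resolutions of the simple modules. The $k$th term of such a resolution is generated in degrees $\geq k$. The number of its generators is bounded by a polynomial in $k$, by finite generation of group cohomology \cite{E}. So the series converge for $|z|<1$, and $\det C_G(z)\neq0$ there. Finally, $\det C_G(-1)\equiv\det C_G(1)\pmod2$. The right hand side is an ordinary Cartan determinant, hence a power of the odd prime $p$.
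\end{proof}

Let $J^h$ be the ideal of $A$ given by $\cI_{r+s-2h}$. It is generated by some of the $e_P$, and hence is graded, except for the ideal $J^r$ of an exceptional block. Write $J$ for this last ideal in the exceptional case, and put $J:=0$ otherwise.

In the exceptional case, $P_1:=X_{1,1}$ is indecomposable and $e_{P_1}Ae_{P_1}=\Bbbk[x]/(x^2)$, where $x$ is the diagram with one cap and one cup. As $x$ spans the radical of this algebra, it is homogeneous. Every morphism between $\one$ and a non-empty word factors through $P_1$. So $J=AxA$ is graded too. By (\ref{layers}), the map
\begin{equation}\label{rankone}
Ax\otimes_\Bbbk xA\to J,\qquad fx\otimes xg\mapsto fxg,
\end{equation}
is an isomorphism.

Each graded algebra $A/J^h$ is generated in degrees $0$ and $1$. So $C_{A/J^h}(z)$ records the radical layers of its projectives. The cellular anti-involution of $B_{r,s}(\delta)$ preserves the ideals given by $\cI_k$, and sends each primitive idempotent to a conjugate one. Consequently $C_A(z)$ and all the $C_{A/J^h}(z)$ are symmetric.

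\begin{Lemma}\label{pos}
The matrix $C_{A/J}(z)$ is positive definite for $-1\leq z\leq0$.
\end{Lemma}

\begin{proof}
Take an $h$ for which $J^h$ is generated by idempotents. Let $\bar A:=A/J^{h+1}$, and let $f$ be the sum of the $e_P$ with $P$ attached to $H_{r-h,s-h}$. Then $G:=f\bar Af$ is an algebra as in Lemma~\ref{group}. By (\ref{layers}), $\bar Af$ is a projective right $G$-module and $\bar Af\otimes_Gf\bar A\cong J^h/J^{h+1}$. Write $C_{\bar A}$ in block form with respect to $1-f$ and $f$, with blocks $C_{11},C_{12},C_{21},C_G$. It follows that
$$
C_{A/J^h}=C_{11}-C_{12}C_G^{-1}C_{21},\qquad\text{so}\qquad
\det C_{A/J^{h+1}}=\det C_{A/J^h}\cdot\det C_G .
$$
By induction on $h$ and Lemma~\ref{group}, $\det C_{A/J}(z)$ has no zero in $[-1,0]$. On this interval, $C_{A/J}(z)$ is a continuous family of real symmetric matrices, equal to the identity at $z=0$. Hence it is positive definite throughout.
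\end{proof}

\begin{Lemma}\label{pos2}
The matrix $C_A(z)$ is positive definite for $-1\leq z\leq0$.
\end{Lemma}

\begin{proof}
We may assume that the block is exceptional, so that $r=s\geq2$. Let $k:=\deg x$. By (\ref{rankone}), $C_J(z)=z^kw(z)w'(z)^{\mathsf T}$ for column vectors $w$ and $w'$ whose entries at $P_1$ equal $1$. Since $C_J=C_A-C_{A/J}$ is symmetric, $w=w'$. By Lemma~\ref{pos}, it now suffices to show that $k$ is even.

Put $\varnothing:=(\varnothing,\varnothing)$, $\al:=((1),(1))$ and $\nu:=((2),(1^2))$. These are tame because $p>2$. We have $P(\al)=P_1$, $Q_\al=\{\al,\varnothing\}$ and $Q_\nu=\{\nu,\al\}$. Apply Theorem~\ref{iso} to $\{\varnothing,\al,\nu\}$. The morphism spaces between $P(\al)$ and $P(\nu)$ have rank one, with generators $x_{\nu\al}$ and $y_{\al\nu}$.

The function $y_{\al\nu}x_{\nu\al}\in Z_\al$ vanishes at $\varnothing$. Its value at $\al$ is $\gamma_{\nu\al}$, which lies in $R^\times u_0$ by Lemma~\ref{gram}. So it is a unit multiple of $u_0-\xi_C$, where $C$ is the cup of $\al$. Modulo $\m$, it is thus a non-zero multiple of $x$. The images of $x_{\nu\al}$ and $y_{\al\nu}$ in $A$ span one-dimensional graded spaces, and they have equal degrees because $C_A$ is symmetric. Hence $k$ is even.
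\end{proof}

\phantomsubsection{Proof of Theorem~\ref{koszul}}
Since $A$ is Koszul, the entries of $C_A(-z)^{-1}$ are the series $\sum_k\dim\Ext^k_A(L,L')z^k$ for simple modules $L$ and $L'$; see \cite[\S2.11]{BGS}. They are rational functions with non-negative integer coefficients. Suppose that one of them is not a polynomial. Then its radius of convergence $\rho$ lies in $(0,1]$, and by Pringsheim's theorem it has a pole at $\rho$. This forces $\det C_A(-\rho)=0$, contrary to Lemma~\ref{pos2}. So $A$ has finite global dimension, and the block is quasi-hereditary by \cite{KX}.

The last assertion of the theorem now follows from Theorem~\ref{main}, because all elements of $\La_{r,s}$ are pairs of $p$-cores exactly when $p>\max(r,s)$. \qed

\section{The quantized walled Brauer algebra}\label{s7}

Finally, let $q,t\in\Bbbk^\times$ with $q^2\neq1$. The quantized walled Brauer algebra $B_{r,s}(q,t)$ is the endomorphism algebra of $\uparrow^r\downarrow^s$ in the oriented skein category $\mathcal{OS}(q-q^{-1},t)$ of \cite{B}. It is cellular with label set $\La_{r,s}$; see \cite{RS}. Let $\ell\in\{2,3,\dots,\infty\}$ be the order of $q^2$, and redefine
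$$
\delta:=\frac{t-t^{-1}}{q-q^{-1}},\qquad\D:=\{d\in\Z\mid q^{2d}=t^2\}.
$$

\begin{Theorem}\label{quantum}
Over any field, Theorem~\ref{main} and Corollaries~\ref{maincor} and \ref{dec} hold for $B_{r,s}(q,t)$, with $\ell$ in place of $p$.
\end{Theorem}

\begin{proof}
Sections \ref{s2} and \ref{s3} need no change. In \S\S\ref{s4}--\ref{s5}, take $R:=\Bbbk[[\epsilon_1,\epsilon_2]]$, $\tilde q:=q+\epsilon_1$, $\tilde t:=t+\epsilon_2$ and $u_d:=\tilde t^2-\tilde q^{2d}$. Let $\cC$ be the additive Karoubi envelope of $\mathcal{OS}(\tilde q-\tilde q^{-1},\tilde t)$. The inputs used there are replaced as follows.

Turaev's basis of reduced tangles \cite[Theorem 1.2]{B} gives (\ref{layers}), with $H_{m,n}$ now a tensor product of two Iwahori--Hecke algebras. As before, the blocks of $H_{m,n}$ labelled by pairs of $\ell$-cores are matrix algebras, the other blocks have fewer simple modules than Specht modules, and the projective characters are linearly independent; see \cite{M}. Every non-empty link evaluates to a multiple of the unknot, so the proof of Lemma~\ref{indec} still applies.

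Fact (F1) holds since $\tilde q$ and $\tilde t$ are algebraically independent. In (F2), $\Omega$ is the double braiding. Its two kinds of eigenvalue are $\tilde q^{2\kappa}$ and $\tilde t^{-2}\tilde q^{-2\kappa}$. The affine Hecke relations are $\Omega_{j+1}=s_j\Omega_js_j$ and $s_j^2=(\tilde q-\tilde q^{-1})s_j+1$. For all of this see \cite{B}. Fact (F3) holds for affine Hecke algebras at any non-zero eigenvalue; see \cite[\S3]{CR}.

Define $E_i$ by the eigenvalue $q^{2i}$. In Case (2) of the proof of Theorem~\ref{proj}, the function $\Omega$ on $N$ is now $\tilde q^{2i}(1-\tilde t^{-2}\xi_C)$, so again $Z'[\Omega]=Z_\la$. If $\Omega_1$ is a scalar in $G/\n G$, then $\Omega_2-\Omega_1=(q-q^{-1})\Omega_1s_1$ is invertible, and we reach the same contradiction.

This proves the results for $\ell=\infty$ over every field. For Lemma~\ref{coretame} with $\ell<\infty$, we have $t=\pm q^d$. Specialise along $R\to\Bbbk[[\epsilon_1]]$, $\tilde t\mapsto\pm\tilde q^d$, with the same sign. Over $\Bbbk((\epsilon_1))$ the element $\tilde q^2$ has infinite order, so the case $\ell=\infty$ takes the place of characteristic zero in that proof.
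\end{proof}

\end{document}
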